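\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1.0in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{introtheorem}{Theorem}
\newtheorem{introprop}{Proposition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\DeclareMathOperator{\asdim}{asdim}
\DeclareMathOperator{\AN}{asdim_{AN}}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\GL}{GL}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\setlist[enumerate]{label=\normalfont(\alph*)}

\title{The possible asymptotic and Assouad-Nagata dimensions\\ of a group and a subgroup}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
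\maketitle

\begin{abstract}
We determine all values that asymptotic dimension and Assouad-Nagata dimension can take simultaneously on a finitely generated group and a finitely generated subgroup, and we do the same for finitely presented groups. In particular, for every $2\le n\le\infty$ there is a finitely presented group of asymptotic dimension $2$ and Assouad-Nagata dimension $n$ which embeds in a finitely presented group of Assouad-Nagata dimension $2$. For finitely generated groups, $2$ can be replaced by $1$.
\end{abstract}

\section{Introduction}

A metric space has asymptotic dimension ($\asdim$) at most $n$ if, at every scale $r$, it can be cut into uniformly bounded pieces of $n+1$ colors, with pieces of equal color more than $r$ apart. Asymptotic Assouad-Nagata dimension ($\AN$) asks in addition that the bound be linear in $r$. Both are quasi-isometry invariants of finitely generated groups. We refer to the second simply as Assouad-Nagata dimension.

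A few constraints on these invariants are well known. One always has $\asdim\le\AN$. A finitely generated group has dimension $0$, in either sense, exactly when it is finite. Asymptotic dimension cannot increase on passing to a subgroup. Finally, a finitely presented group of asymptotic dimension $1$ is virtually free \cite{FW,Gentimis}, and so has Assouad-Nagata dimension $1$. We show that there are no other constraints.

\begin{introtheorem}\label{thm1}
Let $j,k,m,n\in\Z^+\cup\{\infty\}$. There exist finitely generated groups $H\leqslant G$ with
\begin{equation}\label{values}
\begin{aligned}
\asdim(G)&=k, &\qquad \AN(G)&=m,\\
\asdim(H)&=j, & \AN(H)&=n
\end{aligned}
\end{equation}
if and only if $j\le k\le m$ and $j\le n$. In that case $G$ and $H$ can be chosen recursively presented.
\end{introtheorem}

\begin{introtheorem}\label{thm2}
Let $j,k,m,n\in\Z^+\cup\{\infty\}$. There exist finitely presented groups $H\leqslant G$ satisfying \eqref{values} if and only if $j\le k\le m$, $j\le n$, and
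\[
k=1\Rightarrow m=1,\qquad j=1\Rightarrow n=1 .
\]
If moreover $k<\infty$, then $G$ and $H$ can be chosen to have finite classifying spaces of dimensions $k$ and $j$.
\end{introtheorem}

The closest earlier result is due to Sledd \cite{Sledd}, who realized every triple $(k,m,n)$ with $4\le k\le m\le n$ by finitely generated, recursively presented groups. His were the first finitely generated groups with $\asdim<\AN<\infty$, and the first to contain a finitely generated subgroup of larger Assouad-Nagata dimension. He starts from central extensions of infinitely presented small cancellation groups. These have asymptotic dimension at most $2$, but their Assouad-Nagata dimension is determined only up to an error of $1$, and correcting that error leads to the hypothesis $k\ge4$. Theorem~\ref{thm1} lowers $4$ to $1$. Theorem~\ref{thm2} lowers it to $2$ with both groups finitely presented. Neither bound can be improved.

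Infinite gaps between the two dimensions go back to Nowak \cite{Nowak} and to Brodskiy, Dydak and Lang \cite{BDL}; see the introduction of \cite{Higes} regarding finite presentability of Nowak's examples. Finite gaps were first obtained by Higes \cite{Higes}, for infinitely generated groups with suitable proper metrics. Dydak and Higes \cite[Section 5]{DH} remarked that they knew no finitely presented group with $\asdim<\AN<\infty$. We know of no earlier example of such a group, nor of a finitely generated group with $1=\asdim<\AN<\infty$.

Both theorems follow from their extreme cases by taking free products.

\begin{introprop}\label{prop1}
Let $\epsilon\in\{1,2\}$ and $\epsilon\le n\le\infty$. There exist finitely generated groups $H\leqslant G$ with
\[
\asdim(H)=\asdim(G)=\AN(G)=\epsilon,\qquad \AN(H)=n .
\]
For $\epsilon=1$ they are recursively presented. For $\epsilon=2$ they are fundamental groups of finite aspherical $2$-complexes.
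\end{introprop}

Section~\ref{sec:col} collects some tools. In Section~\ref{sec:star} we prove a sharp upper bound for the Assouad-Nagata dimension of an amalgam, under a hypothesis on how cosets of the edge groups can fellow travel. It is a linear analogue of Dranishnikov's inequality $\asdim(A*_CB)\le\max\{\asdim A,\asdim B,\asdim C+1\}$ \cite{Dran}. Its proof is modeled on the induction used for tree-decompositions of bounded adhesion by Bonamy et al.\ \cite{Bonamy} (see also \cite{Liu}), although our separating sets are infinite.

Section~\ref{sec:lamp} treats $\epsilon=1$. From Higes we take direct sums of finite groups placed at widely separated scales, and from Sledd the idea of collapsing such a sum by an amalgamation. In place of small cancellation theory we glue lamplighter groups to the sum along locally finite subgroups, in the spirit of Dunwoody's inaccessible group \cite{Dunwoody}.

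Section~\ref{sec:raag} treats $\epsilon=2$ by a different mechanism. We exponentially distort a few diagonal elements of a two-dimensional right-angled Artin group. This produces $n$-dimensional grids whose mesh is logarithmic in their size, which Assouad-Nagata dimension detects and asymptotic dimension does not. Distorting the standard generators as well destroys the grids. The main theorems are deduced in Section~\ref{sec:main}, and Section~\ref{sec:ex} displays the smallest examples.

\section{Colorings and normed groups}\label{sec:col}

All metrics in this paper are integer-valued, and $r$ always denotes a positive integer. Products carry the $\ell^1$ metric, and $N_r(A)$ is the closed $r$-neighborhood of $A$.

\subsection{Colorings}

An \emph{$r$-chain} is a finite sequence of points in which consecutive points are at distance at most $r$. A space $X$ is \emph{$(n,r,D)$-colorable} if its points can be colored with at most $n+1$ colors so that every monochromatic $r$-chain has diameter at most $D$. Thus $\asdim(X)\le n$ if for each $r$ this holds for some $D$. We call $C$ an \emph{$n$-control constant} for $X$ if $X$ is $(n,r,Cr)$-colorable for all $r$, and $\AN(X)\le n$ means that such a constant exists. This invariant is monotone on subspaces and subadditive on products \cite{BDLM}, and $\asdim(\Z^n)=\AN(\Z^n)=n$.

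The following facts are standard; see \cite[Section 3]{BDLM}.

\begin{lemma}\label{union}
Let $A$ and $B$ be subsets of a metric space.
\begin{enumerate}
\item If $A$ is $(n,r,D)$-colorable and $B$ is $(n,D+2r,D')$-colorable, then $A\cup B$ is $(n,r,D'+2D+2r)$-colorable.
\item If $A$ is $(n,r+2\rho,D)$-colorable, then $N_\rho(A)$ is $(n,r,D+2\rho)$-colorable.
\end{enumerate}
\end{lemma}
\begin{proof}
For (a), use the coloring of $B$ on $B$ and that of $A$ elsewhere. The points of a monochromatic $r$-chain that lie in $B$ form a $(D+2r)$-chain. If there are any, every other point is within $D+r$ of one of them. For (b), give each point the color of a nearest point of $A$.
\end{proof}

\begin{lemma}\label{cubes}
Let $n\ge1$. Suppose that for every $\lambda$ there are $M$, $r$ and a map $\phi:\{0,\dots,M\}^n\to X$ which sends points at $\ell^1$ distance $1$ to points at distance at most $r$, and sends points of opposite faces to points at distance more than $\lambda r$. Then $\AN(X)\ge n$.
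\end{lemma}
\begin{proof}
Color $X$ with $n$ colors and pull the coloring back by $\phi$. By the Hex theorem \cite{Gale}, two opposite faces of the cube are joined by a monochromatic sequence with steps of $\ell^\infty$ length $1$. Its image is a monochromatic $nr$-chain of diameter more than $\lambda r$. So $\lambda/n$ is not an $(n-1)$-control constant.
\end{proof}

\subsection{Normed groups}

A \emph{norm} on a group is a symmetric, subadditive function $\|\cdot\|$ with values in the nonnegative integers which vanishes only at the identity. It defines the metric $d(g,h)=\|g^{-1}h\|$. The word norm of a finitely generated group $G$ is written $|\cdot|_G$. We use the Hurewicz theorem of \cite{BDLM} in the following form, a special case of the theorem on maps with metrically parallel fibers in \cite[Section 3]{DH}.

\begin{lemma}\label{retract}
Let $W$ be a normed group, and let $\rho:W\to W_0$ be a homomorphic retraction onto a subgroup with $\|\rho(g)\|\le\|g\|$ for all $g$. Then, for the restricted norms,
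\[
\AN(W)\le\AN(\ker\rho)+\AN(W_0).
\]
\end{lemma}

The next lemma extends the fact that metric trees have dimension at most $1$ \cite{LS} to trees of bounded turning. Compare \cite{FG} for the doubling case.

\begin{lemma}\label{turning}
Let $F$ be a normed free group with a possibly infinite basis. Suppose there is $\lambda\ge 1$ such that $\|v\|\le\lambda\|w\|$ whenever $v$ is a subword of a reduced word $w$. Then $\AN(F)\le1$.
\end{lemma}
\begin{proof}
Write $[x,y]$ for segments of the Cayley tree. By hypothesis $\diam[x,y]\le\lambda d(x,y)$. Fix $r$, and mark vertices in generations, starting with $1$. If $p$ is marked, then on each ray leading from $p$ away from $1$ mark the first vertex $y$ with $d(p,y)>\lambda r$, if there is one, and call it a child of $p$. Let $\mu(z)$ be the last marked vertex of $[1,z]$, so that $d(z,\mu(z))\le\lambda r$. Color $z$ by the parity of the generation of $\mu(z)$.

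Suppose $d(z,z')\le r$. Let $b$ be the point of $[z,z']$ nearest to $1$ in the tree, and let $p=\mu(b)$. The segment $[z,z']$ cannot contain a marked vertex together with one of its children. Hence each of $\mu(z),\mu(z')$ is $p$ or a child of $p$. If $z,z'$ have the same color and $\mu(z)\ne\mu(z')$, then both are children of $p$, and $z,z'$ are within $2\lambda r$ of $p$. So along a monochromatic $r$-chain, either $\mu$ is constant or all its values are children of one vertex $p$ and lie within $3\lambda r$ of $p$. In both cases the chain has diameter at most $8\lambda r$.
\end{proof}

Let $\omega(k)$ be the number of binary digits of $|k|$, with $\omega(0)=0$.

\begin{lemma}\label{hnn}
Let $W_0$ be a normed group and $\mathcal X$ a finite set. For each $x\in\mathcal X$ let $E_x$ be a subgroup of $W_0$, and let $\omega_x$ be either $\omega$ or the absolute value. Put
\[
W=\langle W_0,\mathcal X\mid [x,E_x]=1\ (x\in\mathcal X)\rangle .
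\]
Let $\|g\|$ be the least cost of a factorization of $g\in W$ into elements of $W_0$, each costing its norm, and powers $x^k$, each costing $\omega_x(k)$. Then $\AN(W)\le\AN(W_0)+1$.
\end{lemma}
\begin{proof}
The retraction $W\to W_0$ that kills $\mathcal X$ does not increase costs. So the norm of $W$ extends that of $W_0$, and Lemma~\ref{retract} applies. The kernel is free, with one basis element $hxh^{-1}$ for each $x\in\mathcal X$ and each coset $hE_x\subseteq W_0$.

Let $w=h_0x_1^{k_1}h_1\cdots x_q^{k_q}h_q$ be a cheapest factorization of an element of the kernel. Put $g_i=h_0\cdots h_{i-1}$ and $b_i=g_ix_ig_i^{-1}$. Then $w=b_1^{k_1}\cdots b_q^{k_q}$, and this word spells a path from $1$ to $w$ in the Cayley tree of the kernel. The path visits every prefix of the reduced form of $w$. So each such prefix equals
\[
b_1^{k_1}\cdots b_{i-1}^{k_{i-1}}b_i^{k}=h_0x_1^{k_1}\cdots h_{i-1}x_i^{k}\,g_i^{-1}
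\]
for some $i$ and some $|k|\le|k_i|$, and has norm at most $2\|w\|$. Lemma~\ref{turning} now applies with $\lambda=4$.
\end{proof}

\section{Star amalgams and the wall condition}\label{sec:star}

\subsection{Bags and walls}

A \emph{star amalgam} is a group $\Gamma$ obtained from a group $K$ by amalgamating groups $L_1,\dots,L_p$ to it along subgroups $V_s=K\cap L_s$. We call $K$ the \emph{center} and the $L_s$ the \emph{leaves}. Together these are the vertex groups, and the $V_s$ are the edge groups. We assume that $\Gamma$ is generated by a finite subset of the union of the vertex groups, and we write $|\cdot|$ and $d$ for the resulting word norm and metric. The center and the edge groups need not be finitely generated. In this section every subset of $\Gamma$ carries the restriction of $d$.

Let $T$ be the Bass-Serre tree. A vertex $v$ corresponds to a coset $X_v$ of a vertex group, which we call a \emph{bag}. An edge $e$ corresponds to a coset $S_e$ of an edge group, which we call a \emph{wall}. It is the intersection of the bags at the two ends of $e$. For a subtree $U$ let $X_U=\bigcup_{v\in U}X_v$. The \emph{walls of $U$} are those of its edges.

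The bags containing a given $g\in\Gamma$ are $gK,gL_1,\dots,gL_p$, and they form a subtree of $T$. Adjacent elements of $\Gamma$ share a bag. Consequently, if $T'$ and $T''$ are the two sides of an edge $e$, then \emph{every path in the Cayley graph from $X_{T'}$ to $X_{T''}$ meets $S_e$}. We use this repeatedly.

\begin{lemma}\label{length}
Let $\ell$ be a nonnegative function on the union of the vertex groups, with $\ell(1)=0$. Suppose that $\ell$ is subadditive on each vertex group, and is at most $1$ on the generators of $\Gamma$ and their inverses. Then $\ell(g)\le|g|$ for every $g$ in a vertex group.
\end{lemma}
\begin{proof}
Root $T$ at a vertex whose bag is a vertex group containing $g$. For $x\in\Gamma$ let $\tau(x)$ be the vertex nearest the root whose bag contains $x$. If $x$ and $x'$ share a bag, then $\tau(x)$ and $\tau(x')$ lie on a common path from the root, and the bag of the one farther from the root contains both $x$ and $x'$.

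Consider sequences $1=x_0,\dots,x_h=g$ in which consecutive terms share a bag and $\sum\ell(x_{i-1}^{-1}x_i)\le|g|$. A geodesic is such a sequence. If $h\ge2$, choose $0<i<h$ with $\tau(x_i)$ as far from the root as possible. Since $\tau(x_0)$ and $\tau(x_h)$ are the root, $X_{\tau(x_i)}$ contains $x_{i-1},x_i,x_{i+1}$. By subadditivity we may delete $x_i$. Eventually $h\le1$, which gives the claim.
\end{proof}

\begin{definition}
A star amalgam satisfies the \emph{wall condition} if there is a constant $C$ such that, for all walls $S,S'$ and all $r$,
\[
\diam\bigl(S\cap N_r(S')\bigr)>Cr\quad\Longrightarrow\quad S\subseteq N_{Cr}(S').
\]
\end{definition}

The next lemma reduces this condition to computations inside the vertex groups.

\begin{lemma}\label{ladder}
Let $S,S'$ be the walls of distinct edges, and let $a,a'\in S\cap N_r(S')$. Then there are indices $s_0,\dots,s_h$, elements $g_i\in V_{s_i}$ for $0\le i\le h$, and elements $u_i,u_i'$ for $1\le i\le h$, with the following properties.
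\begin{enumerate}
\item $S=aV_{s_0}$ and $S'=auV_{s_h}$, where $u=u_1\cdots u_h$.
\item $\sum|u_i|\le r$, $\sum|u_i'|\le r$, and $|g_i|\ge d(a,a')-2r$ for all $i$.
\item $g_{i-1}u_i'=u_ig_i$ for $1\le i\le h$.
\item For each $i\ge1$, either $u_i,u_i'\in K$, or else $s_{i-1}=s_i$ and $u_i,u_i'\in L_{s_i}$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $S=S_0,\dots,S_h=S'$ be the walls of the segment of $T$ that begins and ends with the two given edges, where $S_i$ is a coset of $V_{s_i}$. A shortest path from $a$ to $S'$ passes in order through points $a_i\in S_i$, with $a_0=a$. Choose $a_i'$ likewise for $a'$. Put $g_i=a_i^{-1}a_i'$, $u_i=a_{i-1}^{-1}a_i$ and $u_i'=(a_{i-1}')^{-1}a_i'$. Then (a)--(c) are immediate, and (d) holds because $S_{i-1}$ and $S_i$ lie in a common bag.
\end{proof}

\subsection{A sharp upper bound}

\begin{theorem}\label{amalgam}
Let $\Gamma$ be a star amalgam satisfying the wall condition, and let $n\ge1$. Suppose that, in the metric of $\Gamma$, every vertex group has $\AN\le n$ and every edge group has $\AN\le n-1$. Then $\AN(\Gamma)\le n$.
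\end{theorem}

We keep these hypotheses until the end of the section. There are finitely many isometry types of bags and walls. So we can fix a positive integer $C$ which works in the wall condition and is an $n$-control constant for every bag, every wall $S$, and every product $S\times\Z$. Put
\[
\kappa=4C+3,\qquad \Lambda=(4C+2)\kappa+4 .
\]
Lemma~\ref{union} gives the following at once.

\begin{lemma}\label{absorb}
For every $\lambda$ there is $\lambda'$, depending only on $\lambda$ and $C$, with this property. If $A\subseteq\Gamma$, $S$ is a wall, and $A\smallsetminus N_{\lambda r}(S)$ is $(n,r,\lambda r)$-colorable, then $A$ is $(n,r,\lambda'r)$-colorable.
\end{lemma}

Suppose that a root $v_0$ of $T$ has been chosen. For an edge $e$, let $T_e$ be the side of $e$ not containing $v_0$. Write $e<e'$ if $e'$ lies in $T_e$. Define
\[
f_e(x)=d\bigl(x,X_{T\smallsetminus T_e}\bigr).
\]
This function is $1$-Lipschitz and equals $d(x,S_e)$ on $X_{T_e}$, and $f_{e'}\le f_e$ when $e<e'$. If $f_e(x)>0$, then every bag containing $x$ has its vertex in $T_e$. In particular the edges $e$ with $f_e(x)>0$ form a finite, totally ordered set.

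Given $Y\subseteq\Gamma$ and $r$, call an edge $e'>e$ \emph{$e$-shallow} if some $y\in Y$ has
\[
f_{e'}(y)>0\quad\text{and}\quad f_e(y)\le\kappa r .
\]
Any edge between $e$ and an $e$-shallow edge is $e$-shallow. So the $e$-shallow edges, together with the endpoint of $e$ in $T_e$, form a subtree $U(e)$.

\begin{lemma}\label{cut}
Let $D\ge C\Lambda r$. If $X_{U(e)}$ is $(n,\Lambda r,D)$-colorable for every edge $e$, then $Y$ is $(n,r,D+2\Lambda r)$-colorable.
\end{lemma}
\begin{proof}
Introduce a symbol $*$ smaller than all edges, and put $U(*)=\{v_0\}$. Then $X_{U(*)}$ is also $(n,\Lambda r,D)$-colorable. The \emph{successors} of $e$ (an edge or $*$) are the edges $e'>e$ with exactly one endpoint in $U(e)$. Call an edge \emph{selected} if it is obtained from $*$ by taking successors one or more times.

For $y\in Y$, let $e(y)$ be the largest selected edge $e$ with $f_e(y)>r$, or $*$ if there is none. Let $Y_e=\{y\in Y: e(y)=e\}$. A point $y\in Y_e$ lies either in $X_{U(e)}$ or in $X_{T_{e'}}$ for a successor $e'$ of $e$. In the second case $d(y,S_{e'})=f_{e'}(y)\le r$. Hence $Y_e\subseteq N_r(X_{U(e)})$, and by Lemma~\ref{union}(b),
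\begin{equation}\label{corecol}
Y_e\text{ is }(n,(\Lambda-2)r,D+2r)\text{-colorable.}
\end{equation}
For a selected edge $e$, split $Y_e$ into its \emph{collar}, where $f_e\le\kappa r$, and its \emph{core}, where $f_e>\kappa r$. The core of $Y_*$ is all of $Y_*$.

We first see which of these sets come close to each other. Suppose $y,y'\in Y$ satisfy $d(y,y')\le r$ and $e(y)\ne e(y')$. If $e(y)$ and $e(y')$ are both edges, then both $f_{e(y)}$ and $f_{e(y')}$ are positive at $y'$, so these edges are comparable. We may therefore assume $e(y')<e(y)=e$. Then $f_e(y')\le r$, so $f_e(y)\le2r$, and $y$ is in the collar of $Y_e$. Let $e$ be a successor of $e^-$. If $e^-=*$, then $y'\in Y_*$. Otherwise $f_e(y')>0$ and $e$ is not $e^-$-shallow, so $f_{e^-}(y')>\kappa r$. In both cases $y'$ is in the core of $Y_{e^-}$.

Thus an $r$-chain never steps directly from one core to another. It can leave the collar of $Y_e$ in only two ways: to the core of $Y_{e^-}$, from a point with $f_e\le2r$, or to the core of $Y_e$, from a point with $f_e>(\kappa-1)r$.

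Color each core by \eqref{corecol}. To color the collar of $Y_e$, let $\pi(y)$ be a nearest point of $S_e$ and use the map
\[
y\longmapsto\bigl(\pi(y),\kappa f_e(y)\bigr)\in S_e\times\Z .
\]
It takes $r$-chains to $4\kappa r$-chains. Pull back a coloring of $S_e\times\Z$ whose monochromatic $4\kappa r$-chains have diameter at most $4C\kappa r$. A monochromatic $r$-chain in the collar then has diameter at most $(4C+2)\kappa r=(\Lambda-4)r$, and $f_e$ varies along it by at most $4Cr=(\kappa-3)r$.

It follows that a monochromatic $r$-chain in $Y$ cannot cross a collar from one core to another. So it meets at most one core. If it meets none, it stays in one collar. Otherwise its points in the core form a monochromatic $(\Lambda-2)r$-chain, and its other points are within $(\Lambda-3)r$ of these. Its diameter is at most $D+2r+2(\Lambda-3)r\le D+2\Lambda r$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{amalgam}]
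We color larger and larger unions of bags. The constants $C_1,C_2\ge C$ below depend only on $C$.

\emph{Step 1. If all walls of a subtree $U$ lie in $N_r(S)$ for one wall $S$, then $X_U$ is $(n,r,C_1r)$-colorable.}

Suppose $x\in X_v$ and $x'\in X_{v'}$ for distinct $v,v'\in U$, and $d(x,x')\le r$. A geodesic from $x$ to $x'$ meets a wall of $U$, so $x\in N_{2r}(S)$. Hence each point of $X_U\smallsetminus N_{2r}(S)$ lies in just one bag of $U$, and each $r$-chain in this set stays in one bag. The set is therefore $(n,r,Cr)$-colorable, and Lemma~\ref{absorb} applies.

\emph{Step 2. Let $U$ be a subtree, and let $e_0$ be an edge with exactly one endpoint $v_0$ in $U$. If every wall of $U$ meets $N_r(S_{e_0})$, then $X_U$ is $(n,r,C_2r)$-colorable.}

Root $T$ at $v_0$ and let $Y=X_U\smallsetminus N_{(C+2)\kappa r}(S_{e_0})$. Let $e'$ be $e$-shallow, with witness $y\in Y$. Since $y\in X_U$ and $f_{e'}(y)>0$, the subtree $U$ meets $T_{e'}$, so $e'$ is an edge of $U$.

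A shortest path from $y$ to $S_e$ has length at most $\kappa r$ and meets $S_{e'}$ at some point $a$. Thus
\[
d(a,S_e)\le\kappa r,\qquad d(a,S_{e_0})>(C+1)\kappa r .
\]
By assumption there is also $a'\in S_{e'}$ with $d(a',S_{e_0})\le r$. As $S_{e_0}\subseteq X_{v_0}$, we have $d(a',S_e)=f_e(a')\le r$. So $a$ and $a'$ lie in $S_{e'}\cap N_{\kappa r}(S_e)$, and $d(a,a')>C\kappa r$. The wall condition gives
\[
S_{e'}\subseteq N_{C\kappa r}(S_e)\subseteq N_{\Lambda r}(S_e).
\]
By Step 1 at scale $\Lambda r$, every $X_{U(e)}$ is $(n,\Lambda r,C_1\Lambda r)$-colorable. By Lemma~\ref{cut}, $Y$ is $(n,r,(C_1+2)\Lambda r)$-colorable. Now apply Lemma~\ref{absorb}.

\emph{Step 3.} Choose any root and let $Y=\Gamma$. If $e'$ is $e$-shallow, a shortest path from a witness to $S_e$ shows that $S_{e'}$ meets $N_{\kappa r}(S_e)\subseteq N_{\Lambda r}(S_e)$. By Step 2 at scale $\Lambda r$, every $X_{U(e)}$ is $(n,\Lambda r,C_2\Lambda r)$-colorable. By Lemma~\ref{cut}, $(C_2+2)\Lambda$ is an $n$-control constant for $\Gamma$.
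\end{proof}

\section{Amalgamating lamplighter groups}\label{sec:lamp}

Here we prove Proposition~\ref{prop1} for $\epsilon=1$.

\subsection{The construction}

Let $L=\Z_2\wr\Z=V\rtimes\langle t\rangle$. The group $V$ is the $\F_2$-vector space with a basis of \emph{lamps} $\sigma_z$, $z\in\Z$, and $t\sigma_zt^{-1}=\sigma_{z+1}$. We use the generators $\sigma_0$ and $t$. For $f\in V$, let $\ell(ft^k)$ be the maximum of $|k|$ and the numbers $|z|$ for which $\sigma_z$ occurs in $f$. Then $\ell$ is subadditive, and
\begin{equation}\label{lampnorm}
\ell(g)\le|g|_L\le7\ell(g)+1 .
\end{equation}
The upper bound comes from sweeping once across $[-\ell(g),\ell(g)]$. On $V$ we have $\ell(ff')\le\max\{\ell(f),\ell(f')\}$. So $\AN(V)=0$ in the metric of $L$, and $\AN(L)\le1$ by Lemma~\ref{retract}, as is known from \cite{BDL}.

\begin{definition}
A \emph{$p$-marked group} is a finite group together with $p$ elementary abelian $2$-subgroups which generate it and have pairwise trivial intersections. It carries the word norm with respect to the union of these subgroups.
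\end{definition}

Let $P_1,P_2,\dots$ be $p$-marked groups, with subgroups $A_q^1,\dots,A_q^p\leqslant P_q$ and norms $|\cdot|_q$. Choose integers $w_q$ with
\begin{equation}\label{weights}
w_q\ge\#P_q,\qquad w_{q+1}\ge2w_q\cdot\#P_q .
\end{equation}
Take copies $L_1,\dots,L_p$ of $L$, with base groups $V_1,\dots,V_p$. Identify $A_q^s$ with the subgroup of $V_s$ spanned by the appropriate number of consecutive lamps starting at position $w_q$. These positions lie in $[w_q,2w_q)$. Let $R_s\leqslant V_s$ be spanned by the unused lamps. Then $V_s=R_s\times\bigoplus_qA_q^s$ is a subgroup of
\[
K=R_1\times\dots\times R_p\times\bigoplus_{q\ge1}P_q .
\]
Let $\Gamma$ be the star amalgam with center $K$, leaves $L_s$ and edge groups $V_s$. The $V_s$ generate $K$, so the $2p$ generators of the leaves generate $\Gamma$. If the marked groups, the weights and the identifications are computable, then $\Gamma$ is recursively presented.

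\begin{proposition}\label{lampprop}
The group $\Gamma$ has the following properties.
\begin{enumerate}
\item $w_q|g|_q\le|g|\le16w_q|g|_q$ for all $g\in P_q$.
\item If $n\ge1$ and the groups $P_q$ have a common $n$-control constant, then $\AN(\Gamma)\le n$.
\end{enumerate}
\end{proposition}
\begin{proof}
We extend $\ell$ from the leaves to $K$. For $g\in P_q$, let $\ell(g)$ be the least value of $\sum\ell(\alpha_i)$ over factorizations of $g$ into nontrivial elements $\alpha_i\in A_q^1\cup\dots\cup A_q^p$. Each such element belongs to just one $A_q^s$ and has $\ell(\alpha_i)\in[w_q,2w_q)$. Two factors therefore cost more than any single one, so the definition is consistent on each $A_q^s$. Also
\[
w_q|g|_q\le\ell(g)\le2w_q|g|_q\le w_{q+1}\qquad(g\in P_q).
\]
For $g\in K$, let $\ell(g)$ be the maximum of $\ell$ over the coordinates of $g$ in the factors $R_s$ and $P_q$. This is subadditive and agrees with the original $\ell$ on each $V_s$. By Lemma~\ref{length}, $\ell(g)\le|g|$ on every vertex group.

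By \eqref{lampnorm}, $|g|\le8\ell(g)$ on $P_q$, and (a) follows. Now let $g\in K$ have coordinates $g_q\in P_q$. If $g_Q$ is the last nontrivial one, then $\sum_{q<Q}\ell(g_q)\le\sum_{q\le Q}w_q\le2w_Q\le2\ell(g_Q)$. Hence
\begin{equation}\label{Knorm}
\ell(g)\le|g|\le(7p+24)\ell(g)+p\qquad(g\in K).
\end{equation}

For (b) we check the hypotheses of Theorem~\ref{amalgam}. The leaves are undistorted, so in the metric of $\Gamma$ we have $\AN(L_s)\le1$ and $\AN(V_s)=0$.

\emph{The center.} Let $C\ge1$ be a common $n$-control constant for the $P_q$. Given $r$, let $Q$ be the largest index with $w_Q\le r$. Color $K$ through its $P_Q$-coordinate, using a coloring of $P_Q$ at scale $\lfloor r/w_Q\rfloor$. If there is no such $Q$, use one color. Let $g,g'$ lie on a monochromatic $r$-chain, and consider the coordinates of $g^{-1}g'$. Those in the $R_s$ have $\ell\le r$. Those in $P_q$ with $w_q>r$ are trivial. Those in $P_q$ with $q<Q$ have $\ell\le w_Q\le r$. The one in $P_Q$ has $\ell\le2Cr$. By \eqref{Knorm}, $\AN(K)\le n$.

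\emph{The wall condition.} Let $S,S'$ be the walls of distinct edges, and let $a,a'\in S\cap N_r(S')$ with $d(a,a')>17r$. In the notation of Lemma~\ref{ladder} we have $|g_i|>15r$, so $\ell(g_i)>2r$ by \eqref{lampnorm}.

Consider an index $i$ with $u_i,u_i'\in K$. These two elements have $\ell\le r$, so their $P_q$-coordinates are trivial whenever $w_q>r$. Put $s=s_{i-1}$. Some coordinate of $g_{i-1}\in V_s$ has $\ell>2r$. If it is the $R_s$-coordinate, then the equation $g_{i-1}u_i'=u_ig_i$ shows that $g_i$ has a nontrivial $R_s$-coordinate. If it is a $P_q$-coordinate, then $w_q>r$, so $g_i$ has the same $P_q$-coordinate, which is a nontrivial element of $A_q^s$. In both cases $s_i=s$. Hence all the $s_i$ are equal to one index $s$.

A lamp $\sigma_z\in V_s$ with $|z|\ge2r$ lies in $R_s$ or in some $P_q$ with $w_q>r$. So it commutes with each $u_i$ that belongs to $K$. Conjugation by an element $u_i\in L_s$ moves lamps by at most $\ell(u_i)\le|u_i|$. Since $\sum|u_i|\le r$, we get $u^{-1}\sigma_zu\in V_s$ whenever $|z|\ge3r$.

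Every point of $S=aV_s$ is within $22r$ of a point $af$, where $f$ is a product of such lamps. This point is within $r$ of $afu=au(u^{-1}fu)\in S'$. So the wall condition holds with constant $23$.
\end{proof}

\subsection{Choosing the finite groups}

The following standard computation provides overgroups of bounded diameter.

\begin{lemma}\label{GL}
Let $l\ge3$. Let $U^+$ and $U^-$ be the groups of upper and lower unitriangular $2\times2$ block matrices in $\GL_{2l}(\F_2)$, with blocks of size $l$. Every element of $\GL_{2l}(\F_2)$ is a product of at most $27$ elements of $U^+\cup U^-$.
\end{lemma}
\begin{proof}
Let an invertible matrix have upper left block $\alpha$ and lower left block $\gamma$. Then $\gamma$ is injective on $\ker\alpha$. Choose $\xi$ whose image is a complement of the image of $\alpha$, and which is injective on $\gamma(\ker\alpha)$. Then $\alpha+\xi\gamma$ is invertible. So one block row operation makes the upper left block invertible, and two further block operations give a matrix $\diag(g,h)$.

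In characteristic $2$,
\[
J(g):=\begin{pmatrix}1&g\\0&1\end{pmatrix}\begin{pmatrix}1&0\\g^{-1}&1\end{pmatrix}\begin{pmatrix}1&g\\0&1\end{pmatrix}=\begin{pmatrix}0&g\\g^{-1}&0\end{pmatrix},
\]
so $\Delta(g):=\diag(g,g^{-1})=J(g)J(1)$ is a product of six factors. Every element of $\GL_l(\F_2)$ with $l\ge3$ is a commutator \cite{Thompson}. Writing $gh=aba^{-1}b^{-1}$, we get
\[
\diag(g,h)=\Delta(a)\,\Delta(b)\,\Delta\bigl((ba)^{-1}\bigr)\,\Delta(h^{-1}).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop1} for $\epsilon=1$]
Let $D_q$ be the dihedral group of order $4q$, generated by two involutions, so that its Cayley graph is a cycle of length $4q$. If $n<\infty$, let $P_q=D_q^n$, marked by the $p=2n$ subgroups of order $2$ coming from the factors. If $n=\infty$, let $P_q$ be the regular wreath product $D_q\wr D_q$. Mark it by $p=4$ subgroups of order $2$: two generating the acting group, and two generating the coordinate group at the identity.

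Put $l=\#P_q$ and $\widehat P_q=\GL_{2l}(\F_2)$. Embed $P_q$ in the upper left block by its regular representation. The groups $U^\pm$ are elementary abelian, and they meet each other and $P_q$ trivially. Adding them to the marking of $P_q$ makes $\widehat P_q$ a $(p+2)$-marked group of diameter at most $27$.

Choose the least weights satisfying \eqref{weights} for the groups $\widehat P_q$. They also satisfy it for the $P_q$. Let $H$ and $G$ be the star amalgams built from $(P_q)$ and $(\widehat P_q)$, with these weights and with the same computable identifications for $s\le p$. Both are finitely generated and recursively presented. Their centers satisfy $K\leqslant\widehat K$, and $G$ is obtained from $\widehat K*_KH$ by amalgamating two more leaves. So $H\leqslant G$. By Proposition~\ref{lampprop}(b), $\AN(G)\le1$. Since $H$ is infinite and finitely generated,
\[
1\le\asdim(H)\le\asdim(G)\le\AN(G)\le1 .
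\]

It remains to find $\AN(H)$. Suppose $n<\infty$. Then $P_q$ is a union of $2^n$ isometric copies of $\{0,\dots,2q\}^n\subseteq\Z^n$. By Lemma~\ref{union}(a), the $P_q$ have a common $n$-control constant, so $\AN(H)\le n$. Proposition~\ref{lampprop}(a) and Lemma~\ref{cubes}, applied to the same cubes, give $\AN(H)\ge n$.

Suppose $n=\infty$, and fix $m\ge1$. Let $2q\ge m$, and let $1=\gamma_0,\dots,\gamma_{2q}$ be a geodesic in $D_q$. Send $(k_1,\dots,k_m)\in\{0,\dots,2q\}^m$ to the element of the base group of $P_q$ with value $\gamma_{k_i}$ at $\gamma_i$ for $1\le i\le m$, and trivial value elsewhere. In the metric of $P_q$, neighboring points go to points at distance at most $2m+1$, and opposite faces go to sets at distance at least $2q$. Letting $q\to\infty$, Proposition~\ref{lampprop}(a) and Lemma~\ref{cubes} give $\AN(H)\ge m$. As $m$ was arbitrary, $\AN(H)=\infty$.
\end{proof}

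\section{Distorting right-angled Artin groups}\label{sec:raag}

Here we prove Proposition~\ref{prop1} for $\epsilon=2$.

\subsection{The construction}

Let $B=\langle c,t\mid tct^{-1}=c^2\rangle=\Z[1/2]\rtimes\langle t\rangle$, and write $c^\xi$ for the element $\xi\in\Z[1/2]$. Suppose a word of length at most $r$ represents $c^\xi$ and contains $i$ letters $c^{\pm1}$. Then $\xi$ is a sum of $i$ terms $\pm2^a$ with $|a|\le r-i$. Hence
\begin{equation}\label{BS1}
|c^\xi|_B\le r\quad\Longrightarrow\quad \xi\in2^{-r}\Z\ \text{ and }\ |\xi|\le2^{r-1}.
\end{equation}
Together with binary expansion, this gives
\begin{equation}\label{BS2}
\omega(k)\le|c^k|_B\le3\omega(k)\qquad(k\in\Z).
\end{equation}
Color $c^\xi$ by the parity of $\lfloor\xi/2^r\rfloor$. By \eqref{BS1}, a monochromatic $r$-chain stays in one interval of length $2^r$ and in one coset of $2^{-r}\Z$. Any two of its points differ by $t^{-r}c^kt^r$ for an integer $|k|<4^r$, so its diameter is at most $8r$. Thus $\Z[1/2]$ and $\langle c\rangle$ have $\AN\le1$ in the metric of $B$, and $\AN(B)\le2$ by Lemma~\ref{retract}.

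Let $W$ be the right-angled Artin group of a finite bipartite graph. Its generators are the vertices, and adjacent vertices commute. Let $\mathcal C$ be a set of elements of $W$, each of which is a vertex or a product of two adjacent vertices. Define
\[
\Gamma(W,\mathcal C)=\langle W,\ t_c\ (c\in\mathcal C)\mid t_cct_c^{-1}=c^2\ (c\in\mathcal C)\rangle .
\]
This is a star amalgam with center $W$, leaves $\langle c,t_c\rangle\cong B$, and edge groups $\langle c\rangle$. We generate it by the vertices, the elements of $\mathcal C$, and the $t_c$.

It is also a multiple HNN extension of $W$ over infinite cyclic subgroups. The graph has no triangles, so the Salvetti complex of $W$ is a finite aspherical $2$-complex. Attaching one annulus for each $c$ gives a finite aspherical $2$-complex with fundamental group $\Gamma(W,\mathcal C)$.

For $g\in W$, let $\|g\|_{\mathcal C}$ be the least cost of a factorization of $g$ in which a vertex or its inverse costs $1$, and a power $c^k$ with $c\in\mathcal C$ costs $\omega(k)$.

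\begin{lemma}\label{Wnorm}
The leaves of $\Gamma(W,\mathcal C)$ are isometrically embedded. For $g\in W$,
\[
\|g\|_{\mathcal C}\le|g|\le3\|g\|_{\mathcal C}\qquad\text{and}\qquad|g|_W\le2^{|g|}.
\]
\end{lemma}
\begin{proof}
Define $\ell$ on $W$ in the same way as $\|\cdot\|_{\mathcal C}$, but with $c^k$ costing $|c^k|_B$. Given $c\in\mathcal C$, let $\chi:W\to\Z$ be the exponent sum of a vertex occurring in $c$. It takes only the values $0$ and $1$ on the vertices and on $\mathcal C$. So each allowed factor $h$ costs at least $|c^{\chi(h)}|_B$, and therefore $\ell(c^k)=|c^k|_B$.

We may thus extend $\ell$ to each leaf by the word norm of $B$. Lemma~\ref{length} gives $\ell\le|\cdot|$ on every vertex group, and the reverse inequality is clear. The first two claims now follow, using \eqref{BS2}. By \eqref{BS1}, an allowed factor of cost $i\ge1$ has length at most $2^i$ in $W$. Summing over the factors gives the last claim.
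\end{proof}

\begin{lemma}\label{conj}
If $u\in W$ does not commute with $c\in\mathcal C$, then $|c^{-k}uc^k|_W\ge|k|-|u|_W$ for all $k\in\Z$.
\end{lemma}
\begin{proof}
Write $c=xy$, where $x$ is a vertex not commuting with $u$, and $y$ is trivial or adjacent to $x$. Let $W_0$ be generated by the vertices other than $x$, and $E$ by the neighbors of $x$. Then $W$ is the HNN extension of $W_0$ in which $x$ centralizes $E$. Since $u\notin E\times\langle x\rangle$, we can write
\[
u=x^{m_0}h_1x^{m_1}\cdots h_qx^{m_q}
\]
with $q\ge1$, all $h_i\in W_0\smallsetminus E$, and $m_i\ne0$ for $0<i<q$. By Britton's lemma, every word for an element of this form has at least $\sum|m_i|$ letters $x^{\pm1}$. In particular $|m_0|\le|u|_W$. As $y\in E$, the element $c^{-k}uc^k$ has an expression of the same form whose first exponent is $m_0-k$.
\end{proof}

\begin{proposition}\label{raagprop}
$\AN(\Gamma(W,\mathcal C))\le\max\{2,\AN(W,\|\cdot\|_{\mathcal C})\}$.
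\end{proposition}
\begin{proof}
By Lemma~\ref{Wnorm} and Theorem~\ref{amalgam}, only the wall condition needs checking. Let $S,S'$ be the walls of distinct edges, and let $a,a'\in S\cap N_r(S')$ with $d(a,a')>14r$. In the notation of Lemma~\ref{ladder}, write $g_i=c_i^{k_i}$ with $c_i\in\mathcal C$, and put $M=2^r$. Since $|g_i|>12r\ge3(r+3)$, inequality \eqref{BS2} gives $|k_i|\ge8M$.

Consider an index $i$ with $u_i,u_i'\in W$. Then $|u_i|_W,|u_i'|_W\le M$ and
\[
c_{i-1}^{k_{i-1}}u_i'=u_ic_i^{k_i}.
\]
If some vertex occurred in just one of $c_{i-1}$ and $c_i$, its exponent sum would give $|k_{i-1}|\le2M$ or $|k_i|\le2M$. So $c_{i-1}=c_i=:c$, and exponent sums give $|k_{i-1}-k_i|\le2M$. Hence
\[
|c^{-k_{i-1}}u_ic^{k_{i-1}}|_W=|u_i'c^{k_{i-1}-k_i}|_W\le5M<|k_{i-1}|-|u_i|_W .
\]
By Lemma~\ref{conj}, $u_i$ commutes with $c$.

It follows that all the $c_i$ are equal to one element $c$, and that each $u_i$ either commutes with $c$ or lies in the leaf $\langle c,t_c\rangle$. In the second case, conjugation by $u_i$ multiplies exponents of $c$ by $2^b$ for some $|b|\le|u_i|$. Since $\sum|u_i|\le r$, we get $u^{-1}c^ku\in\langle c\rangle$ for all $k\in2^r\Z$. By \eqref{BS2}, every point of $S=a\langle c\rangle$ is within $3r$ of a point $ac^k$ with $k\in2^r\Z$. This point is within $r$ of $ac^ku\in au\langle c\rangle=S'$. So the wall condition holds with constant $14$.
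\end{proof}

\subsection{Choosing the graphs}

For $2\le n<\infty$ put
\[
W_n=\langle x_1,\dots,x_{n-1},y_0,\dots,y_{n-1}\mid[x_i,y_j]=1\text{ for }j\le i\rangle,
\]
and let $W_\infty=F(x_0,x_1)\times F(y_0,y_1)$ be a product of two free groups. In both cases let $z_i=x_iy_i$ for each $i$ for which $x_i$ is defined. Let $\mathcal D$ be the set of the $z_i$, and let $\mathcal C$ consist of $\mathcal D$ and all the vertices. Define
\[
H_n=\Gamma(W_n,\mathcal D),\qquad G_n=\Gamma(W_n,\mathcal C).
\]
The group $G_n$ is a multiple HNN extension of $H_n$, so $H_n\leqslant G_n$.

\begin{lemma}\label{upper}
We have $\AN(G_n)\le2$ and $\AN(H_n)\le n$.
\end{lemma}
\begin{proof}
By Proposition~\ref{raagprop}, it suffices to bound the dimension of $W_n$ for the two norms.

Since $z_i^k=x_i^ky_i^k$, forbidding the factors $z_i^k$ changes $\|\cdot\|_{\mathcal C}$ by a factor of at most $2$. The resulting norm is obtained from the trivial group by two applications of Lemma~\ref{hnn}, first adjoining all the $y_j$ and then all the $x_i$. So $\AN(W_n,\|\cdot\|_{\mathcal C})\le2$.

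Now let $n<\infty$. Since $y_j=x_j^{-1}z_j$ for $j\ge1$, forbidding the factors $y_j^{\pm1}$ with $j\ge1$ changes $\|\cdot\|_{\mathcal D}$ by a factor of at most $2$. We build the resulting normed group by $n$ applications of Lemma~\ref{hnn}. The first gives the free group on $y_0,z_1,\dots,z_{n-1}$, in which $y_0^k$ costs $|k|$ and $z_i^k$ costs $\omega(k)$. Then, for $i=1,\dots,n-1$ in turn, we adjoin $x_i$, with $x_i^k$ costing $|k|$, and make it centralize
\[
\langle y_0,\ x_1^{-1}z_1,\ \dots,\ x_{i-1}^{-1}z_{i-1},\ z_i\rangle .
\]
These are the defining relations of $W_n$, because $[x_i,y_i]=1$ is equivalent to $[x_i,z_i]=1$. So $\AN(W_n,\|\cdot\|_{\mathcal D})\le n$.
\end{proof}

\begin{lemma}\label{lower}
We have $\AN(H_n)\ge n$.
\end{lemma}
\begin{proof}
By Lemma~\ref{Wnorm} we may work in $W_n$ with the norm $\|\cdot\|=\|\cdot\|_{\mathcal D}$. Write $e_j$ for the standard basis vectors of a lattice.

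Suppose first that $n<\infty$. For $k=(k_0,\dots,k_{n-1})\in\{0,\dots,M\}^n$ let
\[
\phi(k)=y_0^{k_0}y_1^{k_1}\cdots y_{n-1}^{k_{n-1}} .
\]
Fix $j$ and put $\delta=z_{n-1}^{-k_{n-1}}\cdots z_{j+1}^{-k_{j+1}}$. We have $y_i^{k_i}z_i^{-k_i}=x_i^{-k_i}$, and this commutes with $y_0,\dots,y_{i-1}$. Applying this for $i=n-1,\dots,j+1$ gives
\[
\phi(k)\delta=x_{n-1}^{-k_{n-1}}\cdots x_{j+1}^{-k_{j+1}}\,y_0^{k_0}\cdots y_j^{k_j}.
\]
Hence $\phi(k)^{-1}\phi(k+e_j)=\delta y_j\delta^{-1}$, which has norm at most $2n\omega(M)+1$.

On the other hand, the homomorphism $W_n\to\Z^n$ given by $y_j\mapsto e_j$ and $x_j\mapsto-e_j$ kills $\mathcal D$, so it is $1$-Lipschitz. It sends $\phi(k)$ to $k$. The images of opposite faces are therefore at distance at least $M$. Since $M/\omega(M)\to\infty$, Lemma~\ref{cubes} applies.

Now let $n=\infty$, and fix $m\ge1$. For $k\in\{0,\dots,M\}^m$ let
\[
\phi(k)=y_0^My_1^{k_1}\,y_0^My_1^{k_2}\cdots y_0^My_1^{k_m}.
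\]
Then $\phi(k)^{-1}\phi(k+e_j)=v^{-1}y_1v$, where $v$ is the part of $\phi(k)$ after the block $y_1^{k_j}$. Let $\delta$ be obtained from $v$ by replacing each $y_i$ with $z_i$. The $x_i$ commute with the $y_i$, so $v^{-1}y_1v=\delta^{-1}y_1\delta$. This has norm at most $4m\omega(M)+1$.

To separate opposite faces we use the cancellation norm $\nu$ on $F=F(y_0,y_1)$. By definition, $\nu(w)$ is the least number of letters whose deletion from $w$ leaves a word representing the identity. It depends only on the element represented by $w$, and it is a conjugation-invariant norm \cite[Section 2]{BGKM}. Identify $W_\infty$ with $F\times F$ by $x_i=(y_i,1)$ and $y_i=(1,y_i)$, and put $\mu(g,h)=\nu(g^{-1}h)$. By conjugation invariance,
\[
\mu(gg',hh')=\nu(g^{-1}h\cdot h'g'^{-1})\le\mu(g,h)+\mu(g',h').
\]
The function $\mu$ vanishes on powers of the $z_i$, and equals $1$ on the vertices and their inverses. Hence $\|w\|\ge\nu(w)$ for $w\in F(y_0,y_1)$.

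Suppose that $k_j=M$ and $k_j'=0$, but $\nu(\phi(k)^{-1}\phi(k'))<M$. Then the positive words $\phi(k)$ and $\phi(k')$ become identical after fewer than $M$ deletions in total. In either word, a surviving letter from the $i$th block of $y_1$'s is preceded by more than $(i-1)M$ and at most $iM$ surviving letters $y_0$. So corresponding letters $y_1$ come from blocks with the same index. But some letter of the $j$th block of $\phi(k)$ survives, while the $j$th block of $\phi(k')$ is empty. This contradiction shows that the images of opposite faces are at distance at least $M$. By Lemma~\ref{cubes}, $\AN(H_\infty)\ge m$ for every $m$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop1} for $\epsilon=2$]
Take $H=H_n$ and $G=G_n$, which are fundamental groups of finite aspherical $2$-complexes. Since $H$ contains $\langle x_1,y_1\rangle\cong\Z^2$, Lemma~\ref{upper} gives
\[
2\le\asdim(H)\le\asdim(G)\le\AN(G)\le2 .
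\]
Lemmas~\ref{upper} and~\ref{lower} give $\AN(H)=n$.
\end{proof}

\section{Proof of the main results}\label{sec:main}

We need the free product formulas. The first is due to Bell, Dranishnikov and Keesling (see also \cite{Dran}), and the second to Brodskiy and Higes.

\begin{theorem}[\cite{BDK,BH}]\label{free}
If $A$ and $A'$ are infinite finitely generated groups, then
\begin{align*}
\asdim(A*A')&=\max\{\asdim(A),\asdim(A')\},\\
\AN(A*A')&=\max\{\AN(A),\AN(A')\}.
\end{align*}
\end{theorem}

\begin{proof}[Proof of Theorems~\ref{thm1} and~\ref{thm2}]
The conditions are necessary by the facts recalled in the introduction. For sufficiency, let $Z_i=\Z^i$ for finite $i$. Let $Z_\infty$ be Thompson's group $F$, which is finitely presented and contains every $\Z^i$ \cite{CFP}. Both dimensions of $Z_i$ equal $i$, and $Z_j\leqslant Z_k$ for $j\le k$.

Put $H(1)=G(1)=\Z$. For $2\le i\le\infty$, let $H(i)\leqslant G(i)$ be the groups of Proposition~\ref{prop1} with $\AN(H(i))=i$. Here we take $\epsilon=1$ for Theorem~\ref{thm1} and $\epsilon=2$ for Theorem~\ref{thm2}. Define
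\[
H=H(n)*Z_j,\qquad G=G(n)*H(m)*Z_k .
\]
Then $H\leqslant G$. Under the hypotheses of either theorem,
\[
\asdim(H(n))=\asdim(G(n))=\AN(G(n))\le j,\qquad \asdim(H(m))\le k .
\]
Indeed, these numbers are all $1$ in Theorem~\ref{thm1}. In Theorem~\ref{thm2} the first can be $2$ only if $n\ge2$, which forces $j\ge2$, and the second can be $2$ only if $m\ge2$, which forces $k\ge2$. Since $j\le k\le m$ and $j\le n$, Theorem~\ref{free} gives \eqref{values}.

The assertions about presentations pass to free products. In Theorem~\ref{thm2} with $k<\infty$, the required classifying spaces are wedges of tori and the $2$-complexes of Proposition~\ref{prop1}.
\end{proof}

\section{Concrete examples}\label{sec:ex}

The dimensions of all our groups are computed exactly, so the examples can be written down.

\begin{example}
The group
\[
H_3=\left\langle x_1,x_2,y_0,y_1,y_2,t_1,t_2\ \middle|\
\begin{array}{l}
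[x_1,y_0]=[x_1,y_1]=[x_2,y_0]=[x_2,y_1]=[x_2,y_2]=1,\\[2pt]
t_i(x_iy_i)t_i^{-1}=(x_iy_i)^2\quad(i=1,2)
\end{array}\right\rangle
\]
has asymptotic dimension $2$ and Assouad-Nagata dimension $3$. Adjoin five more letters, each conjugating one of $x_1,x_2,y_0,y_1,y_2$ to its square. The result is the overgroup $G_3$, whose Assouad-Nagata dimension is $2$.
\end{example}

\begin{example}
The group
\[
H_\infty=\bigl\langle x_0,x_1,y_0,y_1,t_0,t_1\ \big|\ [x_i,y_j]=1,\ \ t_i(x_iy_i)t_i^{-1}=(x_iy_i)^2\quad(i,j\in\{0,1\})\bigr\rangle
\]
has asymptotic dimension $2$ and infinite Assouad-Nagata dimension. Adjoining four letters that conjugate $x_0,x_1,y_0,y_1$ to their squares gives $G_\infty$. This group has ten generators, ten relations and Assouad-Nagata dimension $2$, and it contains the finitely presented subgroup $H_\infty$.
\end{example}

\end{document}
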